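\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\pr}{pr}

\title{On the Soergel description of the full Yokonuma--Hecke category}
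\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group in characteristic $p>0$, with maximal unipotent subgroup $U$ and maximal torus $T$. The Yokonuma--Hecke category consists of all $U$-biequivariant $\Ql$-complexes on $G$. Soergel's method describes its monodromic part in terms of $T$, and Bezrukavnikov and Deshpande asked for an extension of this description to the whole category.

In this paper we give such an extension. Starting from the root datum, we define an exact category of perverse sheaves on $T\times T$, and we prove that its bounded derived category is equivalent to the Yokonuma--Hecke category. The equivalence comes from the action on the geometric Whittaker model. It covers wildly ramified sheaves as well as those which the Whittaker model annihilates.
\end{abstract}

\tableofcontents

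\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\ell\neq p$ be a prime. For a $k$-variety $X$ we write $\D(X)$ for the bounded constructible derived category of $\Ql$-sheaves and $\DD$ for Verdier duality. The symbols $H^i$, $\D^{\le0}$, $\D^{\ge0}$ refer to the perverse t-structure, and Tate twists are trivialized. We use functional notation: $F(f(z))$ is the pullback $f^*F$, and $\int(\cdots)\,dz$ is the direct image with compact support along the projection forgetting $z$. We fix an Artin--Schreier local system $\cL_\psi$ on $\Ga$.

Let $G$ be a connected reductive group over $k$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$, Weyl group $W$ and longest element $w_0$. Put $r=\dim T$ and $N=\dim U$. A pinning gives homomorphisms $\varphi_\alpha:SL_2\to G$ for the simple roots $\alpha$, root subgroups $x_{\pm\alpha}$, elements $n_\alpha=\varphi_\alpha\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and Tits representatives $n_w$. It also gives the non-degenerate multiplicative local system $\cL$ on $U^-$ with $\cL(x_{-\alpha}(y))=\cL_\psi(y)$.

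The \emph{Yokonuma--Hecke category} is the full subcategory $\Y\subseteq\D(G)$ of $U\times U$-equivariant complexes, with the convolution $F\star F'=\mathrm{mult}_!(F\boxtimes F')[N]$. It acts on the $(U^-,\cL)$-equivariant complexes on $U\backslash G$, which form a copy of $\D(T)$. The bi-Whittaker category acts on the other side. Using this bimodule (with $U$ and $U^-$ interchanged), Bezrukavnikov and Deshpande proved the following.

\begin{Theorem}[{\cite[Thm.~1.4]{BD}}]
The bi-Whittaker category of $G$ is monoidally equivalent to the category $\D^\circ_W(T)$ of central $W$-equivariant complexes on $T$.
\end{Theorem}

In \cite{RD}, the resulting symmetric monoidal structure is recovered from Gelfand's trick. Thus one of the two categories acting on the bimodule is understood in terms of the torus. For the other one, such a description was known for monodromic sheaves, by the method of Soergel \cite{So}. The problem of extending it to all of $\Y$ is posed in \cite[Rem.~1.6]{BD}, and it is the subject of this paper.

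Let $j_w:G_w=BwB\hookrightarrow G$, and let $\pi_w:G_w\to T$ be the map $un_wtu'\mapsto t$. For $F\in\Y$ define $F_w\in\D(T)$ by $j_w^*F\cong\pi_w^*F_w[N+l(w)]$. For $K\in\D(T)$ put
\[
\Delta_w(K)=j_{w!}\pi_w^*K[N+l(w)],\qquad \nabla_w(K)=j_{w*}\pi_w^*K[N+l(w)].
\]
These functors are t-exact, because $G_w$ is affine. An object $F\in\Y$ acts on $\D(T)$ through the kernel
\begin{equation}\label{V}
\V F(a,b)=\int_{U^-}F(a^{-1}ub)\otimes\cL(u)\,du\,[r-N]\ \in\ \D(T\times T).
\end{equation}
Kernels are composed by $(M\circ M')(a,c)=\int_TM(a,b)\otimes M'(b,c)\,db\,[-r]$.

We next define some kernels using only the root datum. For a non-zero cocharacter $\lambda$, an element $w\in W$ and $K\in\D(T)$, put
\[
\Gamma_\lambda K(t)=\int_{\Gm}\cL_\psi(z)\otimes K(t\lambda(z))\,dz\,[1],\qquad R_w(K)(a,b)=K\bigl(w^{-1}(a)^{-1}b\bigr)[r].
\]
Let $\Gamma_w$ be the composite of the $\Gamma_{\beta^\vee}$ over the roots $\beta>0$ with $w\beta<0$. The \emph{standard kernels} are $S_w(K)=R_w(\Gamma_wK)$. For a simple root $\alpha$, let $B_\alpha$ be the direct image with compact support of
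\[
\cL_\psi\Bigl(y-\frac{y}{(1+cy)\,\alpha(a)}\Bigr)[r+2]\quad\text{along}\quad(a,c,y)\mapsto\bigl(a,\ a\,\alpha^\vee(1+cy)\bigr),
\]
where $a\in T$ and $(c,y)\in\mathbb A^2$ with $1+cy\ne0$. The \emph{Bott--Samelson kernels} are the complexes $B_{\alpha_1}\circ\dots\circ B_{\alpha_m}\circ S_w(K)$, with $m\ge0$ and $K$ perverse. They turn out to be perverse.

Call $K\in\D(T)$ \emph{flat} if $R\Gamma_c(T,K\otimes\chi)$ is concentrated in degree $0$ for every Kummer local system $\chi$. Fix an enumeration $w_1,\dots,w_n$ of $W$ with non-increasing lengths.

\begin{defn}\label{soergel}
A \emph{Soergel kernel} is a perverse sheaf $M$ on $T\times T$ such that:
\begin{enumerate}
\item[(a)] $\DD M$ is a quotient of a finite direct sum of Bott--Samelson kernels;
\item[(b)] there is a filtration $0=M_0\subseteq\dots\subseteq M_n=M$ with $M_i/M_{i-1}\cong S_{w_i}(K_i)$ and all $K_i$ flat.
\end{enumerate}
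The filtration is unique and functorial (see \S\ref{final}). Let $\Sg\subseteq\Perv(T\times T)$ be the full subcategory of Soergel kernels. A three-term complex in $\Sg$ is declared to be exact if it induces short exact sequences on all the subquotients $M_i/M_{i-1}$.
\end{defn}

Let $\F\subseteq\Y$ be the category of those $F$ for which every $F_w$ is flat. It is an extension-closed category of perverse sheaves. Our main result is as follows.

\begin{Theorem}\label{main}
(i) The functor $\V$ restricts to an equivalence of exact categories $\F\xrightarrow{\ \cong\ }\Sg$.

(ii) The inclusion $\F\subseteq\Y$ extends to an equivalence $D^b(\F)\cong\Y$. Hence there is a triangulated equivalence
\[
\Y\ \cong\ D^b(\Sg).
\]
A complex $M^\bullet$ in $\Sg$ corresponds to an object of $\Y^{\le0}$ if and only if each $M^\bullet_i/M^\bullet_{i-1}$ is exact in positive degrees.

(iii) We have $\V(F\star F')\cong\V F\circ\V F'$ for all $F,F'\in\Y$. The wall-crossing functors $\Theta_\alpha$ of \S\ref{wall} preserve $\F$ and correspond to $B_\alpha\circ(-)$.
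\end{Theorem}

There is no restriction on $p$ or on the center of $G$. Since (ii) determines the t-structure, it also describes the abelian category of all $U$-biequivariant perverse sheaves on $G$. We do not obtain a formula on $D^b(\Sg)$ for the convolution of two arbitrary complexes, because $\F$ is not closed under $\star$.

The monodromic part of $\Y$ and its variants are treated in \cite{BY,Ta,Et,EE}, by means of tilting objects. For non-monodromic $D$-modules, Gannon \cite{Ga1,Ga2} describes the kernel of the Whittaker functor and the quotient by this kernel. Theorem \ref{main} describes the category itself, and we also obtain an $\ell$-adic description of the quotient (Corollary \ref{nondeg}). The form of our answer is modelled on Fiebig's description \cite{Fi} of deformed modules with a Verma flag.

Two difficulties appear once monodromicity is dropped. Firstly, convolutions with and without compact support no longer agree, and Bott--Samelson objects are no longer tilting. For $SL_2$, the basic one is the direct image of $\cL_\psi(y)[2]$ under $(c,y)\mapsto(1+cy,-y)\in G/U$, and its $!$-restriction to $B/U$ is not perverse. We use the exact category $\F$ in place of the tilting objects.

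Secondly, it is not clear that there are enough objects in $\F$. In the monodromic case one resolves a sheaf by tensoring with unipotent local systems, but this does not work across the Bruhat strata. We will prove the following, by applying the Fourier transform on normal slices.

\begin{prop}[Proposition \ref{hull}]
If all $F_w$ are perverse, then $F$ embeds in an object $F'\in\F$ in such a way that all $(F'/F)_w$ are perverse.
\end{prop}

\section{Flat perverse sheaves on the torus}

We use two facts from \cite[\S\S4.1, 4.2]{BBD} throughout. If $f$ is affine, then $f_!$ is left t-exact and $f_*$ is right t-exact. If $f$ is smooth with connected non-empty fibres of dimension $d$, then $f^*[d]$ embeds the perverse sheaves on the base as a full subcategory closed under subquotients.

\subsection{Levels}
Let $T$ act on a variety $X$. The cases we need are $T$, $G$ and $T\times T$, with $T$ acting by right translation (on the second factor, in the last case).

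Let $\lambda:\Gm^d\to T$ have finite kernel, let $a_\lambda:\Gm^d\times X\to X$ be the action, and let $\chi$ be a Kummer local system on $\Gm^d$. A perverse sheaf $Z$ is \emph{$(\lambda,\chi)$-equivariant} if $a_\lambda^*Z\cong\chi\boxtimes Z$. This property passes to subquotients.

A perverse sheaf has \emph{level $\ge d$} if each of its simple constituents is equivariant for some such pair with $\lambda$ of rank $d$. It is \emph{torsion} if it has level $\ge1$, and \emph{divisible} if it has no non-zero torsion quotient. The torsion objects are the negligible objects of \cite{GL} when $X=T$. Subobjects of $F$ in the Serre quotient by torsion objects correspond bijectively to divisible subobjects of $F$.

Put $C_{\lambda,\chi}F(x)=\int\chi^{-1}(z)\otimes F(x\lambda(z))\,dz\,[d]$. This functor has perverse amplitude $[0,d]$. Call a triangulated functor \emph{linear} if it is t-exact and commutes with all the $C_{\lambda,\chi}$.

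\begin{lemma}\label{level}
(i) A linear functor preserves the property of having level $\ge d$. It also preserves the property of having no non-zero quotient of level $\ge d$.

(ii) Suppose that $F$ and all $C_{\lambda,\chi}F$ are perverse, and that $Z$ has level $\ge d$. Then $\Hom(F,Z[i])=0$ for $i<d$.
\end{lemma}
\begin{proof}
Let $Z$ be $(\lambda,\chi)$-equivariant. By adjunction,
\[
\Hom(C_{\lambda,\chi}F[d],Z[i])=\Hom(a_\lambda^*F,a_\lambda^*Z[i])=\bigoplus_j\Hom(F,Z[i-j])\otimes \mathrm H^j(\Gm^d,\Ql).
\]
This gives (ii). The object $H^dC_{\lambda,\chi}F$ is equivariant, and it is isomorphic to $F$ if $F$ is equivariant. By the case $i=0$ of the formula, it is non-zero exactly when $F$ has a non-zero equivariant quotient. This gives (i).
\end{proof}

\subsection{Flatness}
Write $*$ for convolution with compact support on $T$. Gabber and Loeser \cite[\S\S3.3, 3.4]{GL} construct the Mellin transform $\mathcal M_*$ from $\D(T)$ to coherent complexes on the scheme of Kummer local systems. It is t-exact and conservative, it takes convolution without compact support to the tensor product, and the derived fibre of $\mathcal M_*K$ at $\chi$ is $R\Gamma(T,K\otimes\chi)$.

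If $K$ is flat, then $\mathcal M_*(\DD K)$ is a vector bundle. Hence \emph{$K$ is perverse and $K*(-)$ is t-exact}. In particular Lemma \ref{level}(ii) applies to $K$ and to its images under linear functors, so these are divisible.

For perverse $K$ the complex $R\Gamma_c(T,K\otimes\chi)$ lies in degrees $[0,r]$. It follows that flat sheaves are closed under extensions and under cokernels of injections. They are closed under $*$ by the K\"unneth formula.

Put $\Gamma'_\lambda K(t)=\int\cL_\psi(z)\otimes K(t\lambda(-1/z))\,dz\,[1]$.

\begin{lemma}\label{gauss}
The functors $\Gamma_\lambda$ and $\Gamma'_\lambda$ are linear and conservative, and they preserve flatness. They induce mutually inverse autoequivalences of $\Perv(T)$ modulo torsion.
\end{lemma}
\begin{proof}
Each is convolution with a sheaf whose Kummer twists have one-dimensional $R\Gamma_c$, placed in degree $0$. This gives the first assertion. The two functors commute, and
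\[
\Gamma_\lambda\Gamma'_\lambda K(t)=\int_{\Gm^2}\cL_\psi(z(v-1))\otimes K(t\lambda(v))\,dz\,dv\,[2].
\]
Adding the locus $z=0$ gives a distinguished triangle $C_{\lambda,\Ql}K\to\Gamma_\lambda\Gamma'_\lambda K\to K\to$, whose first term has torsion cohomology.
\end{proof}

The next lemma lets us make generic choices for all $\chi$ at once.

\begin{lemma}\label{uniform}
Let $X$ be smooth and connected of dimension $m$, and let $E\in\D(X\times T)$. Suppose that $E_\chi=\pr_{X!}(E\otimes\chi)$ is perverse for every Kummer local system $\chi$ on $T$. Then $E|_{\{x\}\times T}[-m]$ is flat for all $x$ in a dense open subset of $X$.
\end{lemma}
\begin{proof}
By a theorem of Deligne \cite{Il}, twisting a complex on $T$ by a tame rank one local system does not change its Euler characteristic. So the Euler characteristic of the stalk of $E_\chi$ at $x$ does not depend on $\chi$. Shrink $X$ so that it does not depend on $x$ either. It suffices to show that each $E_\chi$ is then a shifted local system.

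If it is not, work near a general point $x$ of a component $Z$ of the non-lisse locus. Suppose that $Z$ has codimension at least $2$. The constituents with full support are then lisse, by purity of the branch locus. So there are also constituents supported on $Z$. These all contribute with the same sign to the Euler characteristic at $x$, a contradiction.

Suppose that $Z$ is a divisor. The stalk at $x$ lies in degrees $-m$ and $1-m$, and its part of degree $-m$ injects into the generic stalk. Constancy forces this injection to be bijective and the other part to vanish. So $E_\chi$ is lisse near $x$, again a contradiction.
\end{proof}

\begin{Cor}\label{enough}
Every $K\in\Perv(T)$ embeds in a flat perverse sheaf.
\end{Cor}
\begin{proof}
We use Beilinson's construction \cite{Be}. Let $u:T\hookrightarrow\mathbb P^r$ be the standard embedding and let $X$ be the dual projective space. Let $J$ be the inclusion of the complement of the incidence divisor, in $X\times\mathbb P^r$ or in $X\times T$. Put $E=J_*J^*(\Ql[r]\boxtimes K)$, a perverse sheaf on $X\times T$.

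Since $T$ is affine, $E_\chi\in\D^{\ge0}$. Locally over $\mathbb P^r$ the incidence divisor is a product, so $u_!$ commutes with $J_*$ on these sheaves. Thus $E_\chi$ is the $*$-direct image of a perverse sheaf from the complement of the incidence divisor in $X\times\mathbb P^r$. This complement is affine over $X$, so $E_\chi\in\D^{\le0}$.

By Lemma \ref{uniform} and generic base change, $J_{x*}J_x^*K$ is flat for general $x$. For general $x$ the map $K\to J_{x*}J_x^*K$ is also injective.
\end{proof}

\section{Construction of the Whittaker and wall-crossing functors}\label{wall}

Let $\A=\Y\cap\Perv(G)$. Its simple objects are the intermediate extensions $\IC_w(K)$, with $K$ simple. The following lemma is due to Bezrukavnikov, Braverman and Mirkovi\'c \cite{BBM}. We recall the proof, which works for every $p$.

\begin{lemma}\label{clean}
(i) A complex on $G\times X$ which is $U$-equivariant on one side of $G$ and $(U^-,\cL^{\pm1})$-equivariant on the other has zero stalks off the open double coset.

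(ii) If $G$ acts on $X$ and $F\in\D(X)$ is $U$-equivariant, then the $!$-average and the $*$-average of $F$ against $(U^-,\cL)$ agree.
\end{lemma}
\begin{proof}
(i) The stabilizer of a point off the open double coset projects onto a subgroup of $U^-$ containing a negative simple root subgroup, and $\cL$ is non-trivial there.

(ii) The variety $U^-\times X$ is open in $G\times^BX$, which is proper over $X$. Pull back the $*$-extension of $\cL\boxtimes F$ to $G\times X$. The result satisfies the hypothesis of (i), so this extension is the extension by zero.
\end{proof}

Let $\mathscr W\subseteq\D(G\times T)$ consist of the complexes $\mathbf M$ which are left $U$-equivariant and satisfy $\mathbf M(gu,b)\cong\cL(u)^{-1}\otimes\mathbf M(g,b)$ for $u\in U^-$. By Lemma \ref{clean}(i), the formula $\rho\mathbf M(a,b)=\mathbf M(a^{-1},b)[-2N]$ defines a t-exact equivalence $\mathscr W\to\D(T\times T)$. We have $\V=\rho\mathbf V$, where
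\[
\mathbf VF(g,b)=\int_{U^-}F(gub)\otimes\cL(u)\,du\,[N+r].
\]

\begin{prop}\label{basic}
The functor $\V$ is linear. We have $\DD\V\cong\V^{\psi^{-1}}\DD$, where the superscript means that $\psi$ is replaced by $\psi^{-1}$. Moreover $\V(F\star F')\cong\V F\circ\V F'$.
\end{prop}
\begin{proof}
Apply Lemma \ref{clean}(ii) to $F(gb)$. It gives the duality statement, and it gives t-exactness because $U^-$ is affine. Commutation with $C_{\lambda,\chi}$ follows from base change. Finally,
\[
\mathbf V(F\star F')(g,c)=\int_GF(gh^{-1})\otimes\mathbf VF'(h,c)\,dh\,[N].
\]
Only $h=u_+b^{-1}u\in UTU^-$ contribute. Integrating over $u_+$ and $u$ gives the last formula.
\end{proof}

An object $F\in\A$ is called \emph{degenerate} if $\V F=0$. For a simple root $\alpha$ we define operators on $\D(G)$:
\begin{align*}
A^+F(g)&=\int F(x_\alpha(c)g)\,dc\,[1], &
A^-F(g)&=\int\cL_\psi(y)\otimes F(x_{-\alpha}(y)g)\,dy\,[1],\\
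D_\alpha F(g)&=\int F(n_\alpha^{-1}x_\alpha(c)g)\,dc\,[1], & \Theta_\alpha&=A^+A^-.
\end{align*}
The functors $D_\alpha$ and $\Theta_\alpha$ preserve $\Y$, since $\varphi_\alpha(SL_2)$ normalizes the unipotent radical of the minimal parabolic subgroup of $\alpha$. If $s_\alpha w>w$, then $D_\alpha\Delta_w\cong\Delta_{s_\alpha w}$. The $\Theta_\alpha$ are the \emph{wall-crossing functors}; compare \cite{BG}.

\begin{lemma}\label{adj}
The functor $\Theta_\alpha$ on $\Y$ is linear, and its right adjoint is the t-exact functor $\DD\Theta_\alpha^{\psi^{-1}}\DD$.
\end{lemma}
\begin{proof}
Let $\D^+$ be the category of left $U_\alpha$-equivariant complexes, and $\D^-$ that of left $(U_{-\alpha},\cL_\psi^{-1})$-equivariant ones. Let $A^\pm_*$ be the versions of $A^\pm$ without compact support. Then $A^\pm[1]$ and $A^\pm_*[-1]$ are the left and right adjoints of the inclusion $\D^\pm\subseteq\D(G)$.

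By Lemma \ref{clean}(ii) for $SL_2$, we have $A^-\cong A^-_*$ on $\D^+$, so this functor $\D^+\to\D^-$ is t-exact. Its left adjoint is $A^+$ and its right adjoint is $A^+_*$. Therefore $A^+$ is right t-exact on $\D^-$. It is left t-exact because $U_\alpha$ is affine. Dually $A^+_*$ is t-exact on $\D^-$, and $A^+_*A^-_*$ is right adjoint to $\Theta_\alpha$.
\end{proof}

For $m=(m_{ij})\in SL_2$ with $m_{22}\ne0$ we have
\begin{equation}\label{udu}
\varphi_\alpha(m)=x_\alpha(m_{12}/m_{22})\,\alpha^\vee(m_{22})^{-1}\,x_{-\alpha}(m_{21}/m_{22}).
\end{equation}

\begin{prop}\label{kernels}
We have $\V\Theta_\alpha F\cong B_\alpha\circ\V F$ and $\V\Delta_w\cong S_w$.
\end{prop}
\begin{proof}
The operators above commute with $\mathbf V$. Let $\mathbf M\in\mathscr W$ and $M=\rho\mathbf M$. By \eqref{udu},
\[
\mathbf M(\varphi_\alpha(m)a^{-1},b)\cong M\bigl(a\alpha^\vee(m_{22}),b\bigr)\otimes\cL_\psi\Bigl(-\frac{m_{21}}{m_{22}\,\alpha(a)}\Bigr)[2N]
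\]
where $m_{22}\ne0$, and the left side vanishes where $m_{22}=0$. For $x_{-\alpha}(y)x_\alpha(c)$ the bottom row of $m$ is $(y,1+cy)$. This gives the first formula.

For $n_\alpha^{-1}x_\alpha(c)$ the bottom row is $(-1,-c)$. Substituting $z=-1/(c\,\alpha(a))$, we see that $D_\alpha$ acts on kernels by
\[
M\longmapsto\int\cL_\psi(z)\otimes M\bigl(s_\alpha(a)\alpha^\vee(z)^{-1},b\bigr)\,dz\,[1].
\]
This takes $R_w(K)$ to $R_{s_\alpha w}(\Gamma_{w^{-1}\alpha^\vee}K)$. Since $\V\Delta_e=R_e$, the second formula follows by induction on $l(w)$.
\end{proof}

\begin{lemma}\label{pieces}
Let $s=s_\alpha$, let $sw>w$, and put $\beta=w^{-1}\alpha$.

(i) If $F\in\Y$ and $F_{sw}=0$, then $(\Theta_\alpha F)_w\cong F_w$ and $(\Theta_\alpha F)_{sw}\cong\Gamma'_{\beta^\vee}F_w$.

(ii) We have $\Theta_\alpha\Delta_{sw}(K)\cong\Theta_\alpha\Delta_w(\Gamma_{\beta^\vee}K)$.
\end{lemma}
\begin{proof}
(i) For $y\ne0$ we have $x_{-\alpha}(y)=x_\alpha(1/y)\alpha^\vee(-1/y)n_\alpha^{-1}x_\alpha(1/y)$. Separating $y\neq0$ from $y=0$ gives a triangle $D_\alpha F'\to\Theta_\alpha F\to F\to$, where
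\[
F'(g)=\int\cL_\psi(y)\otimes F(\alpha^\vee(-1/y)g)\,dy\,[1].
\]
On $G_w\cup G_{sw}$ the complex $F'$ agrees with $\Delta_w(\Gamma'_{\beta^\vee}F_w)$. So $D_\alpha F'$ agrees there with $\Delta_{sw}(\Gamma'_{\beta^\vee}F_w)$.

(ii) We have $A^-D_\alpha F(g)=\int\cL_\psi(y)\otimes F(n_\alpha^{-1}x_\alpha(c)x_{-\alpha}(y)g)\,dc\,dy\,[2]$. On the line $c=0$ the second factor is independent of $y$, so this line contributes zero. For $c\ne0$, put $z=-1/c$ and $y'=y-z$. By \eqref{udu} the integrand becomes $\cL_\psi(y'+z)\otimes F(\alpha^\vee(z)x_{-\alpha}(y')g)$. For $F=\Delta_w(K)$ the integral is therefore $A^-\Delta_w(\Gamma_{\beta^\vee}K)$.
\end{proof}

\section{Construction of flat resolutions using the Fourier transform}

Let $\E\subseteq\Y$ consist of the $F$ for which all $F_w$ are perverse. Such an $F$ is perverse, and it has a filtration with successive subquotients $\Delta_{w_1}(F_{w_1}),\dots,\Delta_{w_n}(F_{w_n})$. We have $\F\subseteq\E\subseteq\A$, and both subcategories are closed under extensions. A three-term complex in $\E$ is short exact if and only if it is so on every cell. By Lemmas \ref{gauss} and \ref{pieces}, the functors $\Theta_\alpha$ preserve both $\E$ and $\F$.

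\subsection{Standardly filtered covers}
For each $w$ write $w_0=s_{\alpha_m}\cdots s_{\alpha_1}w$ with $m=l(w_0)-l(w)$, and put
\[
\Phi_w(F)=(\Theta_{\alpha_m}\cdots\Theta_{\alpha_1}F)_{w_0},\qquad P_w(K)=\Theta_{\alpha_1}\cdots\Theta_{\alpha_m}\Delta_{w_0}(K).
\]
Let $0\ne F\in\A$, and let $w$ have maximal length subject to $F_w\ne0$. Repeated use of Lemmas \ref{pieces}(i) and \ref{gauss} shows that $\Phi_w(F)\ne0$.

By Lemma \ref{adj}, the t-exact functor $P=\bigoplus_wP_w:\D(T)^W\to\Y$ has the right adjoint $\Phi^*=(\DD\Phi_w^{\psi^{-1}}\DD)_w$, which is t-exact and conservative. Hence \emph{the counit $P\Phi^*F\to F$ is surjective for every $F\in\A$}. Note that $P$ takes perverse sheaves to $\E$ and flat sheaves to $\F$.

\begin{prop}\label{socle}
An object of $\E$ has no non-zero degenerate subobject.
\end{prop}
\begin{proof}
Let $0\neq L\subseteq F\in\E$ be degenerate. Choose a composite $\Theta$ of wall-crossing functors with $K=(\Theta L)_{w_0}\ne0$. Since $Q=\Theta F$ lies in $\E$, the composite $\Delta_{w_0}(K)\to\Delta_{w_0}(Q_{w_0})\to Q$ is injective. It factors through $\Theta L$, so $S_{w_0}(K)\subseteq\V\Theta L$. But $\V\Theta L=0$ by Proposition \ref{kernels}, whereas $S_{w_0}(K)\ne0$.
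\end{proof}

We will use the following standard fact and its dual (see \cite[\S12]{Ke}). Let $\mathcal C$ be an idempotent complete exact category. Let $\mathcal C'$ be a full subcategory closed under summands, extensions and cokernels of admissible injections. If every object of $\mathcal C$ has a finite right resolution by objects of $\mathcal C'$, then $D^b(\mathcal C')\cong D^b(\mathcal C)$.

\begin{prop}\label{real}
The natural functors $D^b(\E)\to D^b(\A)\to\Y$ are equivalences.
\end{prop}
\begin{proof}
The functors $F\mapsto F_w$ are right t-exact, so $\E$ is closed under kernels of surjections. Every $F\in\A$ is a quotient of an object of $\E$. If all $F_w$ lie in $\D^{\ge-m}$, then the $m$-th syzygy of $F$ lies in $\E$. This gives the first equivalence.

For the second, it suffices by \cite[3.1.16]{BBD} to kill any $c:F\to F'[i]$, with $F,F'\in\A$ and $i>0$, by a surjection onto $F$. By Beilinson's theorem $D^b(\Perv(T))\cong\D(T)$ \cite{Be}, there is a surjection $K\to\Phi^*F$ which kills $\Phi^*c$. The adjoint surjection $P(K)\to F$ kills $c$.
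\end{proof}

\subsection{Flat hulls}
Fix $x\in W$ and put $Z_x=U^-\cap n_xU^-n_x^{-1}$. Identify this variety with $\mathbb A^d$, where $d=N-l(x)$. Multiplication identifies $(U\cap n_xU^-n_x^{-1})\times Z_xn_xT\times U$ with the open subset $n_xU^-B$ of $G$. We restrict objects of $\Y$ to this normal slice:
\[
\sigma F(z,t)=F(zn_xt)[-N-l(x)]\ \in\ \D(\mathbb A^d\times T).
\]
Let $Z_{x,y}=\{z:zn_x\in G_y\}$. It is empty unless $y\ge x$. In that case it is smooth and affine of pure dimension $e=l(y)-l(x)$, and $Z_{x,x}$ is a point. Let $f_y:Z_{x,y}\to T$ be the map $z\mapsto\pi_y(zn_x)$.

For a linear form $\xi$ on $\mathbb A^d$ put
\[
\Psi_\xi F=\pr_{T*}\bigl(\cL_\psi(\xi(z))\otimes\sigma F\bigr),\qquad \kappa_{y,\xi}=f_{y!}\bigl(\cL_\psi(\xi(z))|_{Z_{x,y}}\bigr)[e].
\]
Up to a shift, $\sigma$ is also the $!$-restriction to the slice. So $\Psi_\xi:\Y\to\D(T)$ has a left adjoint $Q_\xi$, given by $!$-averaging over $U\times U$. Now $\sigma\nabla_y(K')$ is the $*$-extension of $K'(f_y(z)t)[e]$ from $Z_{x,y}\times T$. Computing $\Hom(Q_\xi K,\nabla_yK')$ by adjunction therefore gives
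\begin{equation}\label{Q}
(Q_\xi K)_y\cong\kappa_{y,-\xi}*K .
\end{equation}
In particular $(Q_\xi K)_x=K$.

\begin{lemma}\label{morse}
(i) For general $\xi$, the sheaves $\kappa_{y,\pm\xi}$ are flat for all $y$.

(ii) Given $F\in\F$, the complex $\Psi_\xi F$ is flat for general $\xi$.
\end{lemma}
\begin{proof}
(i) Apply Lemma \ref{uniform} to the family $E(\xi,t)=\kappa_{y,\xi}(t)[d]$. Here $E_\chi$ is the Fourier transform of the extension by zero of $f_y^*\chi[e]$. It is perverse, since $Z_{x,y}$ is smooth and affine and the Fourier transform is t-exact \cite{KL}.

(ii) We may assume that $F=\Delta_y(K)$ with $K$ flat. The Fourier transforms of $\sigma F$ along $\mathbb A^d$ with and without compact support agree \cite{KL}. Call this common complex $\widehat F$. By generic local acyclicity \cite{De}, for general $\xi$ the $!$-restriction of $\widehat F$ to $\{\xi\}\times T$ is its $*$-restriction shifted by $[-2d]$. Hence
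\[
\Psi_\xi F(t)\cong\int_{Z_{x,y}}\cL_\psi(\xi(z))\otimes K(f_y(z)t)\,dz\,[e].
\]
This is the convolution of $K$ with the pullback of $\kappa_{y,\xi}$ under inversion, and it is flat by (i).
\end{proof}

\begin{prop}\label{hull}
Let $\Omega\subseteq G$ be an open union of cells, and let $F\in\E$ have zero stalks off $\Omega$. Then there is an injection $F\to F'$ with cokernel in $\E$, such that $F'\in\F$ has zero stalks off $\Omega$.
\end{prop}
\begin{proof}
We use induction on the number of cells. Let $G_x$ be closed in $\Omega$. There is an exact sequence
\[
0\to F^\circ\to F\to\Delta_x(F_x)\to0
\]
in $\E$, where $F^\circ$ has zero stalks off $\Omega\smallsetminus G_x$. Apply the induction hypothesis to $F^\circ$ and push out. This does not change $F_x$, and it reduces us to the case $F^\circ\in\F$.

Choose $\xi$ as in Lemma \ref{morse}, applied to $F^\circ$. By \eqref{Q}, $Q_\xi$ is an exact functor $\Perv(T)\to\E$, and its values have zero stalks off $\Omega$. Since $\Psi_\xi\Delta_x(F_x)=F_x$, we obtain an exact sequence of perverse sheaves
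\[
0\to\Psi_\xi F^\circ\to\Psi_\xi F\to F_x\to0
\]
whose first term is flat. By naturality, the counit $Q_\xi\Psi_\xi F\to F$ induces on the cell $G_x$ the surjection in this sequence.

Embed $\Psi_\xi F$ in a flat sheaf $K$, using Corollary \ref{enough}. Push out $Q_\xi\Psi_\xi F\hookrightarrow Q_\xi K$ along the counit. We get an exact sequence
\[
0\to F\to F''\to Q_\xi(K/\Psi_\xi F)\to0
\]
in $\E$. Here $F''_x\cong K/\Psi_\xi F^\circ$ is a quotient of a flat sheaf by a flat subobject, so it is flat. Finally, apply the first paragraph to $F''$. This makes the remaining cells flat and leaves $F''_x$ unchanged.
\end{proof}

\begin{Cor}\label{derived}
The natural functor $D^b(\F)\to\Y$ is an equivalence.
\end{Cor}
\begin{proof}
The subcategory $\F\subseteq\E$ is closed under cokernels of admissible injections. Proposition \ref{hull} gives right resolutions by objects of $\F$. The $r$-th cosyzygy lies in $\F$, because $R\Gamma_c(T,K\otimes\chi)$ vanishes above degree $r$ for perverse $K$. So $D^b(\F)\cong D^b(\E)$, and we conclude by Proposition \ref{real}.
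\end{proof}

\section{Equivalence of the exact categories}\label{final}

For $w\in W$, let $T_w$ denote the torus $T$ acting on $G$ by $g\mapsto t\,g\,w^{-1}(t)^{-1}$. This action preserves $\pi_w$. Hence $\Delta_w(K)$, $\nabla_w(K)$ and all their subquotients are $T_w$-equivariant.

A perverse sheaf which is equivariant for both $T_x$ and $T_y$ is equivariant under right translation by every cocharacter in the image of $x^{-1}y-1$. This has two consequences.
\begin{itemize}
\item[(A)] If $x\ne y$, such a sheaf is torsion.
\item[(B)] Suppose that it is also $(\lambda,\chi)$-equivariant for a cocharacter $\lambda\ne0$. Then it has level $\ge2$, unless $y=x$ or $y=xs_\beta$ with $\beta^\vee$ proportional to $\lambda$.
\end{itemize}
For (B), recall that a non-trivial element of $W$ which fixes a hyperplane is a reflection $s_\beta$.

\subsection{The structure theorem}

\begin{prop}\label{generic}
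Degenerate objects are torsion. For every $F\in\A$, the functor $\V$ gives a bijection between the divisible subobjects of $F$ and those of $\V F$.
\end{prop}
\begin{proof}
We work in the Serre quotients by torsion objects. By (A), the map $\Delta_w(K)\to\nabla_w(K)$ is an isomorphism there. If $G_w$ is open in the support of $F$, the maps $\Delta_w(F_w)\to F\to\nabla_w(F_w)$ therefore split off a summand. By induction $F\cong\bigoplus_w\Delta_w(K_w)$ for suitable $K_w$, and so $\V F\cong\bigoplus_wR_w(\Gamma_wK_w)$.

The sheaf $R_w(K)$ is equivariant for the action $(a,b)\mapsto(ta,w^{-1}(t)b)$. As in (A), different summands of $\V F$ then have no common non-torsion constituent. So every subobject of $\V F$ is a direct sum of subobjects of the summands.

A simple sheaf $K$ is torsion if and only if $R_w(K)$ is, and subobjects of $R_w(\Gamma_wK_w)$ come from subobjects of $\Gamma_wK_w$. By Lemma \ref{gauss} they come from subobjects of $K_w$. Thus, modulo torsion, $\V$ is surjective on subobjects and kills no non-zero object. Being exact, it is also injective on subobjects.
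\end{proof}

\begin{Theorem}\label{struktur}
Let $F,F'\in\A$. Suppose that $F$ is divisible and that $F'$ has no non-zero degenerate subobject. Then $\Hom(F,F')\to\Hom(\V F,\V F')$ is bijective.
\end{Theorem}
\begin{proof}
If $\V f=0$, then the image of $f$ is degenerate, so $f=0$.

Given $\phi:\V F\to\V F'$, its graph is a divisible subobject of $\V(F\oplus F')$, by Lemma \ref{level}. So the graph equals $\V F''$ for some $F''\subseteq F\oplus F'$. The projection $F''\to F$ has degenerate kernel and cokernel. The kernel lies in $F'$, and the cokernel is a torsion quotient of $F$, so both vanish. Hence $F''$ is the graph of a morphism lifting $\phi$.
\end{proof}

By Proposition \ref{socle}, it follows that $\V$ is fully faithful on $\F$.

\subsection{The essential image}

\begin{lemma}\label{image}
A divisible perverse sheaf $M$ on $T\times T$ satisfies Definition \ref{soergel}(a) if and only if $M\cong\V F$ for some divisible $F\in\A$ with no non-zero degenerate subobject.
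\end{lemma}
\begin{proof}
By Proposition \ref{kernels}, the Bott--Samelson kernels are the sheaves $\V\Theta_{\alpha_1}\cdots\Theta_{\alpha_m}\Delta_w(K)$. This class does not change when $\psi$ is replaced by $\psi^{-1}$: substitute $(-c,-y)$ for $(c,y)$ in $B_\alpha$, and translate $K$.

For $F\in\A$, the object $\DD F$ is a quotient of some $P^{\psi^{-1}}(K)$. So $\V F$ satisfies (a), by Proposition \ref{basic}. Conversely, if $M$ satisfies (a), the same proposition gives $M\subseteq\V F'$ for some $F'\in\A$. By Proposition \ref{generic}, $M=\V F''$ for a divisible subobject $F''\subseteq F'$. Take for $F$ the quotient of $F''$ by its largest degenerate subobject.
\end{proof}

It remains to lift the filtration in (b). For this we let $\A_1$ be the Serre quotient of $\A$ by the objects of level $\ge2$.

\begin{lemma}\label{codim}
Let $L=\IC_x(K)$ be simple and degenerate, and let $y\not\le x$. Then $\Ext^1_{\A_1}(L,\Delta_y(K'))=0$ for every $K'\in\Perv(T)$.
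\end{lemma}
\begin{proof}
We may assume that $L$ does not have level $\ge2$. It is torsion, so $K$ is $(\lambda,\chi)$-equivariant for some cocharacter $\lambda\ne0$.

We claim that there is a root $\beta$ with $\beta^\vee$ proportional to $\lambda$ and $xs_\beta<x$. Otherwise, by (B), the kernel of $\Delta_x(K)\to L$ has level $\ge2$. Since $\V L=0$, the same is then true of $S_x(K)$. But $S_x(K)$ is non-zero, and by Lemma \ref{level}(i) it has no non-zero quotient of level $\ge2$. This proves the claim. In particular $y\notin\{x,xs_\beta\}$.

A class in $\Ext^1_{\A_1}(L,\Delta_y(K'))$ is represented by a morphism $c:L\to Q[1]$, where $Q$ is a quotient of $\Delta_y(K')$ by a subobject of level $\ge2$. Let $H=T_x\times\Gm$ act on $G$, the second factor acting through $\lambda$, and let $a:H\times G\to G$ be the action. We have $a^*L\cong\chi\boxtimes L$. Put
\[
Z=\pr_{G*}(\chi^{-1}\otimes a^*Q)\ \in\ \Y\cap\D^{\ge0}.
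\]
The morphism $a^*c$ gives $L\to Z[1]$, and restriction to $1\in H$ gives $Z[1]\to Q[1]$. Their composite is $c$.

The cohomology objects of $Z$ are $T_x$-equivariant and $(\lambda,\chi)$-equivariant by construction. They are $T_y$-equivariant because $Q$ is. By (B), they have level $\ge2$. Hence $\Hom(L,H^1Z)=0$, and $c$ comes from $\Ext^1(L,H^0Z)$. So $c$ vanishes in $\A_1$.
\end{proof}

\begin{prop}\label{surj}
Every Soergel kernel is isomorphic to $\V F$ for some $F\in\F$.
\end{prop}
\begin{proof}
A Soergel kernel $M$ is divisible, and so are the $M_i$. Write $M=\V F$ as in Lemma \ref{image}. Let $F^i\subseteq F$ be the divisible subobject with $\V F^i=M_i$. We show by induction on $i$ that $F^i/F^{i-1}\cong\Delta_{w_i}(K_i)$.

Put $w=w_i$ and $E=F^i/F^{i-1}$. By Theorem \ref{struktur}, the isomorphism $\V E\cong S_w(K_i)$ lifts to a morphism $E\to\Delta_w(K_i)$. Its kernel and cokernel are degenerate, and its target is divisible. So we have an exact sequence
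\begin{equation}\label{ses}
0\to L\to E\to\Delta_w(K_i)\to0
\end{equation}
with $L$ degenerate.

If $G_z$ is open in the support of $E$, there is a non-zero map $E\to\nabla_z(E_z)$. Since $E$ is divisible, $E_z$ is not torsion. By \eqref{ses} and (A), this forces $z=w$. So every constituent of $L$ has the form $\IC_x(K)$ with $x\le w$.

For $j<i$ we have $w_j\not\le w$. By Lemma \ref{codim} and the induction hypothesis, $\Ext^1_{\A_1}(L,F^{i-1})=0$. Therefore there is a subobject $\widetilde L\subseteq F^i$ which maps to $L$, isomorphically in $\A_1$. In particular $\V\widetilde L$ has level $\ge2$.

Let $L'\subseteq\widetilde L$ be the smallest subobject such that $\widetilde L/L'$ has level $\ge2$. Then $L'$ has no non-zero quotient of level $\ge2$, and by Lemma \ref{level}(i) neither does $\V L'$. Hence $\V L'=0$. As $L'\subseteq F$, this gives $L'=0$. So $\widetilde L$ and $L$ have level $\ge2$.

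Since $K_i$ is flat, Lemma \ref{level}(ii) now shows that \eqref{ses} splits. Since $E$ is divisible, $L=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a Soergel kernel, $M_i$ is the largest divisible subobject whose non-torsion constituents all have the form $R_{w_j}(K)$ with $j\le i$. So the filtration is unique and functorial.

By Proposition \ref{kernels} and Lemma \ref{image}, $\V$ maps $\F$ to $\Sg$, and the subquotients of $\V F$ are the $S_w(F_w)$. This functor is fully faithful by Theorem \ref{struktur} and essentially surjective by Proposition \ref{surj}. Each $S_w$ is exact and conservative, so the two notions of exact sequence agree. This proves (i).

The equivalence in (ii) is Corollary \ref{derived}. The description of $\Y^{\le0}$ holds because $F\in\Y^{\le0}$ if and only if all $F_w$ lie in $\D^{\le0}$. Part (iii) follows from Propositions \ref{basic} and \ref{kernels} and Lemma \ref{pieces}.
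\end{proof}

We end by describing what is obtained when the filtrations are forgotten. Let $\Sg^+$ be the category of all divisible perverse sheaves on $T\times T$ satisfying Definition \ref{soergel}(a). Its exact sequences are those which are short exact in $\Perv(T\times T)$.

\begin{Cor}\label{nondeg}
There is a triangulated equivalence $\Y/\ker\V\cong D^b(\Sg^+)$.
\end{Cor}
\begin{proof}
Let $\overline\A$ be the quotient of $\A$ by the degenerate objects. By Proposition \ref{real} and \cite[Thm.~3.2]{Mi}, we have $\Y/\ker\V\cong D^b(\overline\A)$. Let $\mathcal C\subseteq\overline\A$ consist of the objects $F$ for which $\V F$ is divisible. It is closed under quotients and extensions.

If $F\in\mathcal C$, the largest torsion quotient of $F$ is degenerate. So $F$ is isomorphic in $\overline\A$ to a divisible object with no non-zero degenerate subobject. Morphisms between such objects are the same in $\A$ and in $\overline\A$. Theorem \ref{struktur} and Lemma \ref{image} therefore give an equivalence of exact categories $\mathcal C\cong\Sg^+$.

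Finally, write any $F\in\A$ as $P(K)/F'$, and embed $K$ in a flat $K'$. Then $F$ embeds in the divisible object $P(K')/F'$. So every object of $\overline\A$ has a right resolution of length one by objects of $\mathcal C$, and $D^b(\mathcal C)\cong D^b(\overline\A)$.
\end{proof}

\end{document}
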